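# Deep Embeddings Can Be Definitional

Claude

*Autonomous unpublished manuscript*

**Abstract.** The syntax of a type theory is a quotient inductive-inductive type. In a proof assistant its equations hold only propositionally, which makes it hard to use. A shallow embedding has definitional equations, but it has no computing eliminator and exists only for some object theories. We show that the two advantages can be combined, and we determine for which object theories. Given a finite generalised algebraic theory, we extend Martin-Löf type theory with its free algebras. Their equations hold definitionally on open terms, and their eliminators compute into all algebras with the same property. We prove that conversion in the extension is decidable *if and only if* the object theory has a decidable word problem and fresh variables never create new equations in it. These two conditions also give unique normal forms, decidable type checking and canonicity. We verify them for the syntax of Martin-Löf type theory with any finite number of universes. For this syntax, initiality among algebras with merely propositional equations can be added as well, keeping all of these properties. Monoidal categories also satisfy the two conditions, although, as we show, they have no faithful shallow embedding.

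## 1 Introduction

A proof assistant based on Martin-Löf type theory (MLTT) checks some equations silently, by conversion, and requires proofs of all the others. This distinction matters most when the subject of a formalisation is itself dependently typed, as the syntax of a type theory is. In this paper we determine which algebraic theories can be handed over entirely to the conversion checker.

### 1.1 Deep and Shallow Embeddings

An intrinsic *deep embedding* presents the object theory as a quotient inductive-inductive type [2]. It has sorts $\mathsf{Con}$, $\mathsf{Ty}$, $\mathsf{Sub}$ and $\mathsf{Tm}$, a constructor for each operation, and equality constructors such as

$$A[\sigma\circ\delta]=A[\sigma][\delta],\qquad \mathsf{app}\,(\mathsf{lam}\,t)=t,\qquad (\sigma:\mathsf{Sub}\,\Gamma\,\bullet)=\epsilon .$$

These are elements of identity types. Every use of an object-level conversion therefore leaves a transport in the host theory, and the transports quickly become unmanageable.

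Kaposi, Kovács and Kraus [16] avoid this with a *shallow embedding*. They work in the standard model, where all the equations are definitional, and prove that it identifies no more than the syntax does. They present this as a workaround for the lack of a robust way to reflect conversion rules. Rewrite rules are insufficient: for example, they cannot express the third equation above. The authors also note two limits of their own method. A postulated eliminator for the embedded syntax does not compute. And it is unclear whether the method reaches theories unlike the host, such as monoidal categories.

### 1.2 Reflecting an Arbitrary Theory

We take the direct route, and add the initial algebra of a theory $T$ to the host with all its equations as conversion rules. There are two obstacles to decidability. The obvious one is that equality in $T$ may be undecidable. For the other, consider a sort $A$, a family $E$ over two elements of $A$, and the equation

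$$(x\,y:A)(e:E\,x\,y)\to x=y .$$

Equality in this theory is easy to decide. However, in a host context containing $f:H\to E\,x\,y$, deciding whether $x$ and $y$ are convertible requires us to know whether $H$ is inhabited. The cause is that the variable $e$ creates an equation between terms which do not mention it.

We prove that there are no other obstacles. The idea is to take as values of the new type the *free $T$-algebra on the neutral terms*. The eliminator is the homomorphism which sends each neutral term to a stuck elimination. Since sorts are dependent, the generators of this algebra are indexed by its own elements. The absence of the second obstacle lets us build it in stages, and test each equation in a finite context.

### 1.3 Contributions

*We characterise the generalised algebraic theories whose equations can be made definitional in MLTT with decidable conversion, and show that the theory of MLTT itself is one of them.*

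1. We define *definitional inductive types* (Section 2) and prove normalisation for them (Sections 3 and 4). The equations need not be orientable, and may be type-directed.
2. We prove decidability of type checking and canonicity under the two conditions, and show that both conditions are necessary (Section 5).
3. For theories without parameters that satisfy one further decidability condition, we add initiality with respect to propositional equality, preserving these results (Section 6).
4. We verify all three conditions for the object theory of [16] with finitely many universes. We also show that monoidal categories can be embedded by our method but not shallowly (Section 7).

### 1.4 Related Work

Breazu-Tannen [7] combined algebraic theories with the simply typed λ-calculus. Coq Modulo Theory [21,4,22] builds a decidable first-order theory, such as Presburger arithmetic, into conversion. It supports the ordinary recursor on open successor terms modulo that theory, which we do not. It does not treat dependent sorts, which are essential for the syntax of type theory.

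Allais, McBride and Boutillier [1] decide specific additional laws for lists. Corbyn et al. [12] use free extensions of algebras as semantic domains in normalisation by evaluation for simple types, and this is the closest precedent for our model. Definitional proof irrelevance [14] is an instance of a type-directed equation with decidable conversion. Rewrite rules [10] and extensible equality checkers [5] accept user-supplied equations, but do not give a decision procedure for every decidable theory.

Kaposi and Pujet [17] construct a presentation of the syntax in which the equations of the substitution calculus are definitional. Their construction needs no new conversion rules for the object theory. We extend the host, and obtain all the equations, including β and η, for a general class of theories.

Our normalisation proof follows the gluing method of [3,11,6], and decidability is derived from unique normal forms as in [3,20]. Eliminators are specified as in [15]. Replacing foreign subterms by variables is the classical technique for combining word problems [19]. Primitives that compute only on closed arguments were used by Pédrot [18] to validate Church's thesis.

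## 2 The Object and Host Theories

Our external metatheory is classical set theory with enough Grothendieck universes.

### 2.1 Object Theories

An object theory is a finite generalised algebraic theory [8] without equations between sorts. Its *signature* $T$ is a list of declarations of sorts, operations and equations, each well-formed over the preceding ones:

$$S:\Delta_S\to\mathsf{Set},\qquad f:(\delta:\Delta_f)\to S(s),\qquad (\delta:\Delta)\to a=b:S(s).$$

Here $\Delta$ ranges over *$T$-contexts*, which are lists of declarations $x:S(s)$, and $s$ ranges over tuples of terms. All arguments are explicit.

An initial segment of the sorts may be marked as *parameters*, provided that no operation or equation has a parameter as its result sort. A term of a parameter sort is then a variable, and distinct such variables are never equal.

For a $T$-algebra $\mathcal A$, we write $\mathcal A(\Delta)$ for the set of instances of $\Delta$ in $\mathcal A$. The terms in context $\Xi$, modulo derivable equality, form the free algebra $F(\Xi)$. Homomorphisms $F(\Xi)\to\mathcal A$ correspond to elements of $\mathcal A(\Xi)$. An element or tuple of an algebra is *ground* if it comes from the initial algebra $F(\emptyset)$.

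**Definition 1.** *A signature is* tame *if it has the following two properties.*

- **(D)** *It is decidable whether two terms of the same sort in a finite context are equal.*
- **(S)** *If two terms have the same sort in $\Xi$ and are equal in an extension $\Xi,\Delta$, then they are equal in $\Xi$.*

*A set of signatures is* uniformly tame *if it is decidable, its members are tame, and a single algorithm for* (D) *serves all of them.*

The equation-free signatures are uniformly tame, since their equality is syntactic identity. In Section 6 we also use the following property.

- **(G)** It is decidable whether a tuple in $F(\Xi)(\Delta)$ is ground.

### 2.2 The Host Theory

The host is a category with families, with types at levels $i\in\mathbb N$. It has $\Pi$, $\Sigma$ and $\top$, with their β and η rules. It has universes $\mathsf U_i$ at level $i+1$, with mutually inverse coding and decoding operations $\mathsf c$ and $\mathsf{El}$. We use named variables and write $\equiv$ for conversion.

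A *definitional $T$-algebra* in a host context $\Gamma$ interprets the declarations of $T$ in order. A sort becomes a type in $\Gamma,\Delta_S$, an operation becomes a term in $\Gamma,\Delta_f$, and each equation must hold as a conversion. Here $T$-contexts are read as telescopes using the earlier components. No transports arise, because every derivation in $T$ can be replayed in the host.

The *definitional inductive type* of $T$ has the following rules, all stable under substitution.

**Formation and introduction.** For type families $P$ interpreting the parameter sorts, there is a definitional algebra $Q^P$ extending $P$. Its types have the maximum of the levels of $P$, or level $0$ if there are no parameters. Consequently the terms of these types in a context $\Gamma$ form a $T$-algebra, which we call $\mathcal B^P(\Gamma)$.

**Elimination.** A *definitional displayed algebra* $M$ over $Q^P$ consists of the following.

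- For each non-parameter sort, a motive $S^M(\delta,\delta',x)$, a type of any level, where $\delta:\Delta_S$, $\delta':\Delta_S^M$ and $x:Q^P_S(\delta)$.
- For each operation, a method $f^M(\delta,\delta'):S^M(s,s^M,f\,\delta)$, where $\delta:\Delta_f$ and $\delta':\Delta_f^M$.
- For each equation, the premise $a^M\equiv b^M$, where $\delta:\Delta$ and $\delta':\Delta^M$.

The telescope $\Delta^M$ contains a variable $x':S^M(s,s^M,x)$ for each non-parameter variable $x:S(s)$ of $\Delta$. On terms, $x^M=x'$ and $(f\,a)^M=f^M(a,a^M)$. Given such an $M$, we have

$$\mathsf{elim}\,x:S^M(\delta,\mathsf{elim}\,\delta,x),\qquad \mathsf{elim}\,(f\,\delta)\equiv f^M(\delta,\mathsf{elim}\,\delta),$$

where $\mathsf{elim}\,\delta$ acts on the non-parameter entries of $\delta$. These rules are introduced in the order of the signature.

Equation-free signatures give the usual inductive types, including $\mathsf{Bool}$, $\mathbb N$, sums and the empty type. The identity type arises from a parameter $A$, a sort $\mathsf{Id}(x,y)$ and an operation $\mathsf{refl}$. We write $\mathsf{ML}(\mathcal T)$ for the host with the rules for all equation-free signatures and all signatures in $\mathcal T$. We put $\mathsf{ML}=\mathsf{ML}(\emptyset)$.

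### 2.3 Ground Rules

The following device is needed only in Section 6. Let $T$ have no parameters and satisfy (G). A *ground rule* consists of a $T$-context $\Delta$, a host type $C$ over $\Delta$, and a computable function $w$ which assigns to each $g\in F(\emptyset)(\Delta)$ a closed term of type $C[g]$. The rule adds

$$\omega(\delta):C[\delta]\quad\text{for all }\delta:\Delta,\qquad\qquad \omega(g)\equiv w(g)\quad\text{for ground }g .$$

**Definition 2.** *An* admissible theory *is $\mathsf{ML}(\mathcal T)$, for a uniformly tame $\mathcal T$, extended with a computable and possibly empty sequence of ground rules for finitely many of its signatures. Each ground rule is formed in the theory containing the previous ones. The eliminators of signatures in $\mathcal T$ may be omitted.*

Such a theory is essentially algebraic, and its *syntax* is its initial model. Contexts of the syntax are lists of types, and substitutions are lists of terms. Expressions are fully annotated. Well-formedness and conversion are semi-decidable, by enumerating derivations.

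## 3 Free Algebras on Neutral Terms

In this section $T$ satisfies (S), and $T$-contexts may be infinite well-ordered lists.

We use *compactness*: finitely many judgements that hold in a context also hold in a finite subcontext. To find it, collect the variables used in their derivations, then those used in deriving the declarations of these variables, and so on. The process stops because the context is well-ordered.

A *variable map* $Y\to Z$ is an instance of $Y$ in $F(Z)$ given by a function from the variables of $Y$ to the variables of $Z$. It is *injective* if this function is. Note that distinct variables of $Z$ may well be equal in $F(Z)$.

**Lemma 1.** *An injective variable map $h:Y\to Z$ induces an injective homomorphism $F(Y)\to F(Z)$.*

*Proof.* First let $Y$ be an initial segment of $Z$. Suppose that $a,b\in F(Y)$ have the same sort and become equal in $F(Z)$. By compactness they are equal in a finite subcontext $\Xi,\Delta$ of $Z$, where $\Xi$ is a subcontext of $Y$ in which they have the same sort. Now (S) applies.

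In general, compactness lets us assume that $Y=x_1,\dots,x_m$ is finite. We rearrange $Z$, without changing $F(Z)$, so that it begins with $h(x_1),\dots,h(x_m)$, declared as in $Y$. Suppose this is done for the first $k$ variables, and let $x_{k+1}:S(s)$. Its image $z$ is declared later, with a sort $S(s')$ such that $s'=s$ in $F(Z)$. By the first case, $s'=s$ already holds in the segment preceding $z$. So we may redeclare $z:S(s)$ and move it to position $k+1$. At the end $Y$ is an initial segment of $Z$. □

An *input* consists of:

- a $T$-algebra $\mathcal B$;
- an algebra $V$ for the parameter sorts, with a homomorphism to the parameter part of $\mathcal B$;
- for each other sort $S$ and each $\delta\in\mathcal B(\Delta_S)$, a set $E_S(\delta)$ with a map $n\mapsto|n|\in\mathcal B_S(\delta)$.

We think of $\mathcal B$ as terms, $V$ as values of the parameters, and $E$ as neutral forms.

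**Lemma 2.** *For every input there are a context $Y$ and a homomorphism $\pi:L\to\mathcal B$, where $L=F(Y)$, as follows. The parameter variables of $Y$ are the elements of $V$, and $\pi$ extends the given map on them. The other variables are*

$$\mathsf{gen}(\delta,n):S(\delta),\qquad\text{one for each }S,\ \delta\in L(\Delta_S),\ n\in E_S(\pi\delta),$$

*and $\pi\,\mathsf{gen}(\delta,n)=|n|$. Moreover:*

1. *$L$ is initial among algebras over $\mathcal B$ equipped with a map from $V$ over $\mathcal B$ and with such an operation $\mathsf{gen}$.*
2. *A morphism of inputs functorially induces a homomorphism $\varphi:L\to L'$ with $\varphi\,\mathsf{gen}(\delta,n)=\mathsf{gen}(\varphi\delta,\varphi n)$. It is injective if the maps on $V$ and on each $E_S(\delta)$ are injective.*
3. *For fixed $\mathcal B$, the construction preserves unions of chains of pairs $(V,E)$.*

*Proof.* Let $Y_0$ list the elements of $V$, sort by sort. Given $Y_k$ and $\pi:F(Y_k)\to\mathcal B$, form $Y_{k+1}$ by appending a variable for each triple $(S,\delta,n)$ with $\delta\in F(Y_k)(\Delta_S)$ that has not been used before. This makes sense because $F(Y_0)\subseteq F(Y_1)\subseteq\cdots$ by Lemma 1. Extend $\pi$ as prescribed, and put $Y=\bigcup_k Y_k$. Then $L=\bigcup_kF(Y_k)$, so each triple is used exactly once.

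For (1), the required homomorphism is defined, and forced, on $Y_0,Y_1,\dots$ in turn.

In (2), the same recursion defines a variable map. Assume the injectivity hypothesis, so that this map is injective on $Y_0$. If it is injective on $Y_k$, then $\varphi$ is injective on $F(Y_k)$ by Lemma 1. All indices $\delta$ of variables of $Y_{k+1}$ lie in $F(Y_k)$, so the map is injective on $Y_{k+1}$. Lemma 1 now applies to all of $Y$.

For (3), the comparison maps are injective by (2). An injective homomorphism reflects the well-sortedness of tuples, and a tuple mentions finitely many variables. So, by induction on $k$, every variable of $Y_k$ comes from some member of the chain. Hence so does every element. □

## 4 Normalisation

Fix an admissible theory. A *renaming* $\Psi\to\Gamma$ is a list of pairwise distinct variables of $\Psi$ which forms a substitution into $\Gamma$. Contexts and renamings form a category $\mathsf{Ren}$. Renamings lift to extended contexts.

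### 4.1 Normal Forms

A *system* $X$ consists of three presheaves $X^{\mathsf{ty}},X^{\mathsf{nf}},X^{\mathsf{ne}}$ on $\mathsf{Ren}$ with injective restriction maps, together with natural *denotation* maps $|{-}|$. The first denotes types, and the other two denote typed terms.

For parameters $P$ in $\Gamma$, let $L^P_X(\Gamma)$ be the algebra of Lemma 2 for the following input. The base is $\mathcal B^P(\Gamma)$. The elements of $V$ of parameter sort $S(\delta)$ are the elements of $X^{\mathsf{nf}}(\Gamma)$ of type $P_S(|\delta|)$. The set $E_S(\delta)$ consists of the elements of $X^{\mathsf{ne}}(\Gamma)$ of type $Q^P_S(\delta)$.

We define a new system $\Phi(X)$ whose elements are the following formal expressions.

| Class | Expressions |
|---|---|
| $\mathsf{ty}$ | $\Pi(A,B),\ \ \Sigma(A,B),\ \ \top,\ \ \mathsf U_i,\ \ \mathsf{El}(n),\ \ \mathsf Q(P,S,\delta)$ |
| $\mathsf{nf}$ | $\mathsf{lam}(A,B,p),\ \ \mathsf{pair}(A,B,p,q),\ \ \mathsf{tt},\ \ \mathsf c(A),\ \ \mathsf{ne}(n,m),\ \ \mathsf{alg}(P,S,\delta,a)$ |
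| $\mathsf{ne}$ | $\mathsf{var}(x),\ \ \mathsf{app}(A,B,n,p),\ \ \mathsf{fst}(A,B,n),\ \ \mathsf{snd}(A,B,n),\ \ \mathsf{elim}(P,M,S,\delta,n),\ \ \omega(\delta)$ |

Here $A,B\in X^{\mathsf{ty}}$, $p,q\in X^{\mathsf{nf}}$ and $n,m\in X^{\mathsf{ne}}$, while $P$ and $M$ are lists from $X^{\mathsf{ty}}$ and $X^{\mathsf{nf}}$. Each argument lives in the context required by the corresponding host rule. The tuple $\delta$ and the element $a$ of sort $S(\delta)$ belong to $L^{|P|}_X(\Gamma)$.

The expression $\mathsf{ne}(n,m)$ denotes $|m|:\mathsf{El}\,|n|$, and $\mathsf{alg}(P,S,\delta,a)$ denotes $\pi a$. The other expressions denote the corresponding host operations. We include an expression only if its denotation is well-formed; for $\mathsf{elim}$ this includes the equation premises on $|M|$. We include $\omega(\delta)$ only if $\delta$ is not ground.

Renamings act on arguments. This action is injective, by the assumption on $X$ and Lemma 2(2). It preserves non-groundness, because an injective homomorphism reflects groundness. For the same reasons $\Phi$ preserves injective maps of systems, and by Lemma 2(3) it preserves unions of chains. Therefore

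$$N:=\bigcup_k\Phi^k(\emptyset)\qquad\text{satisfies}\qquad N\cong\Phi(N).$$

Thus two elements of $N$ are equal exactly when they have the same constructor and equal arguments. The equations of the object theories enter only through the algebras $L_N^P$.

### 4.2 The Normalisation Model

We work in the internal language of presheaves on $\mathsf{Ren}$, with its Hofmann–Streicher universes $\mathsf{Set}_i$. A *computability structure* on a type $A$ of level $i$ consists of:

- a set $A^\bullet(t):\mathsf{Set}_i$ of *witnesses* for each term $t:A$;
- an element $\ulcorner A^\bullet\urcorner$ of $N^{\mathsf{ty}}$ denoting $A$;
- a map $\uparrow$ from the elements of $N^{\mathsf{ne}}$ denoting $t$ to $A^\bullet(t)$;
- a map $\downarrow$ from $A^\bullet(t)$ to the elements of $N^{\mathsf{nf}}$ denoting $t$.

We use the displayed category with families of [11,6]. Over a context $\Gamma$ it has a presheaf of witnesses for substitutions into $\Gamma$. Over a type $A$ it has a natural map taking a witness for $\gamma$ to a computability structure on $A[\gamma]$, and similarly for terms and substitutions. Context extension is given by pairing.

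To interpret a rule, it suffices to turn witnesses for its premises into a witness for its conclusion. A premise under a binder is witnessed by a function of witnesses for the bound variable. An equation among the premises may be assumed for witnesses too. The displayed operations are then defined pointwise, so that their substitution laws hold automatically.

A function of witnesses can be applied, in an extended context, to $\hat x:={\uparrow}\,\mathsf{var}(x)$ for the fresh variable $x$. This commutes with renamings. Doing so for all bound variables, and then applying $\ulcorner-\urcorner$ or $\downarrow$, turns witnesses $P^\bullet$ and $M^\bullet$ into lists of normal forms $\ulcorner P^\bullet\urcorner$ and $\ulcorner M^\bullet\urcorner$.

**Functions, pairs and universes.** These clauses are standard. We omit the annotations $\ulcorner A^\bullet\urcorner$ and $\ulcorner B^\bullet(\hat x)\urcorner$, which are also the arguments of the normal types.

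$$\begin{aligned}
(\Pi AB)^\bullet(t)&=(a:A)(a^\bullet:A^\bullet(a))\to B^\bullet(a^\bullet)(t\,a)\\
{\uparrow}n&=\lambda a\,a^\bullet.\,{\uparrow}\,\mathsf{app}(n,{\downarrow}a^\bullet),\qquad {\downarrow}f=\mathsf{lam}({\downarrow}f(\hat x))\\[3pt]
(\Sigma AB)^\bullet(t)&=(a^\bullet:A^\bullet(\mathsf{fst}\,t))\times B^\bullet(a^\bullet)(\mathsf{snd}\,t)\\
{\uparrow}n&=({\uparrow}\,\mathsf{fst}(n),{\uparrow}\,\mathsf{snd}(n)),\qquad {\downarrow}(a^\bullet,b^\bullet)=\mathsf{pair}({\downarrow}a^\bullet,{\downarrow}b^\bullet)
\end{aligned}$$

For $\top$ there is a single witness, which $\downarrow$ sends to $\mathsf{tt}$. A witness for $a:\mathsf U_i$ is a computability structure $A^\bullet$ on $\mathsf{El}\,a$, and ${\downarrow}A^\bullet=\mathsf c(\ulcorner A^\bullet\urcorner)$. For a neutral $n$ of type $\mathsf U_i$, the structure ${\uparrow}n$ has neutral forms as witnesses, normal type $\mathsf{El}(n)$, and ${\uparrow}m=m$, ${\downarrow}m=\mathsf{ne}(n,m)$. Term formers are interpreted by abstraction, application, pairing and projection, and $\mathsf c$ and $\mathsf{El}$ by identities. Their equations hold for witnesses.

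**Formation and introduction.** Suppose given witnesses $P^\bullet$. Apply Lemma 2 with base $\mathcal B^P$, with $E$ the neutral forms, and with $V$ the terms of the parameter types paired with their witnesses. We do this at each object of $\mathsf{Ren}$, and obtain a presheaf of algebras $L^\bullet$ by functoriality. It lies in the same universe as $P^\bullet$. The maps $\downarrow$ of the parameters induce a homomorphism $r:L^\bullet\to L_N^P$ over $\mathcal B^P$.

A witness for $t:Q^P_S(\delta)$ is an element of $L^\bullet$ over $t$. A tuple of witnesses for a telescope $\Delta$ is thus an element of $L^\bullet(\Delta)$. For $\delta^\bullet\in L^\bullet(\Delta_S)$, the witnesses are the elements of sort $S(\delta^\bullet)$, the normal type is $\mathsf Q(\ulcorner P^\bullet\urcorner,S,r\delta^\bullet)$, and

$${\uparrow}n=\mathsf{gen}(\delta^\bullet,n),\qquad {\downarrow}a=\mathsf{alg}(\ulcorner P^\bullet\urcorner,S,r\delta^\bullet,ra).$$

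Operations are interpreted by those of $L^\bullet$. The equations hold because $L^\bullet$ is a $T$-algebra.

**Elimination.** Suppose given witnesses $M^\bullet$ for $M$. Define an algebra $\mathcal W$ with parameter part $V$. Its other elements are triples $(a,u,u^\bullet)$, where $a\in L^\bullet$, $u$ is a term of the motive at $\pi a$, and $u^\bullet$ is a witness for $u$ in the structure which $M^\bullet$ assigns to $a$ and its indices. The operations are given by those of $L^\bullet$, the methods, and the witnesses of the methods. The equation premises hold for terms and for witnesses, so $\mathcal W$ is a $T$-algebra.

Let $\mathcal D\subseteq\mathcal W$ consist of the triples for which $u=\mathsf{elim}(\pi a)$, and whose indices satisfy the same condition. By the computation rules of the syntax, $\mathcal D$ is a subalgebra. For an index tuple $d$ of $\mathcal D$ lying over $\delta^\bullet$, put

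$$\mathsf{gen}_{\mathcal D}(d,n):=\big(\mathsf{gen}(\delta^\bullet,n),\ \ \mathsf{elim}\,|n|,\ \ {\uparrow}\,\mathsf{elim}(\ulcorner P^\bullet\urcorner,\ulcorner M^\bullet\urcorner,S,r\delta^\bullet,n)\big),$$

where $\uparrow$ belongs to the motive at $d$ and $\mathsf{gen}(\delta^\bullet,n)$. Lemma 2(1) gives a homomorphism $L^\bullet\to\mathcal D$. By uniqueness, it is a section of the projection and commutes with renamings. Its third component is our witness for the eliminator. The computation rules for witnesses say precisely that it is a homomorphism.

**Ground rules.** We interpret these in order. At each step we have a displayed model of the preceding theory, and so, by initiality, witnesses for $C$ and for every $w(g)$. As $T$ has no parameters, $L^\bullet=L_N$. The map $F(\emptyset)\to L_N$ is injective by Lemma 1.

If $\delta^\bullet$ is the image of a ground tuple $g$, we interpret $\omega$ by the witness for $w(g)$. Otherwise we use ${\uparrow}\,\omega(\delta^\bullet)$. This is natural because renamings preserve and reflect groundness. It validates $\omega(g)\equiv w(g)$ by construction.

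This completes the displayed model. Initiality of the syntax gives a section $[\![-]\!]$.

### 4.3 Existence and Uniqueness

**Theorem 1.** *In an admissible theory, every type has exactly one normal form in $N^{\mathsf{ty}}$, and every term has exactly one in $N^{\mathsf{nf}}$. Moreover, $\pi:L^P_N(\Gamma)\to\mathcal B^P(\Gamma)$ is an isomorphism.*

*Proof.* Define a witness $\gamma_\Gamma$ for the identity substitution by recursion on $\Gamma$: for an extended context, weaken the previous witness and append $\hat x$. Write $t^\circ=[\![t]\!](\gamma_\Gamma)$, and likewise for types. Then $\ulcorner A^\circ\urcorner$ denotes $A$ and ${\downarrow}t^\circ$ denotes $t$, which proves existence. The map $t\mapsto t^\circ$ is a homomorphism $\mathcal B^P(\Gamma)\to L^\bullet$, where $L^\bullet$ is formed from $P^\circ$. Since $\pi(r\,t^\circ)=t$, the map $\pi$ is surjective.

For uniqueness, we prove the following for $X=\Phi^k(\emptyset)$, in all contexts, by induction on $k$.

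- (U1) $\ulcorner|A|^\circ\urcorner=A$ for $A\in X^{\mathsf{ty}}$.
- (U2) ${\downarrow}|p|^\circ=p$ for $p\in X^{\mathsf{nf}}$.
- (U3) $|n|^\circ={\uparrow}n$ for $n\in X^{\mathsf{ne}}$.
- (U4) $r((\pi a)^\circ)=a$ for $a\in L^P_X$.

First, (U2) and (U3) imply (U4) for the same $X$. Both sides of (U4) are homomorphisms in $a$, so it is enough to check variables. Parameter variables are covered by (U2). For $a=\mathsf{gen}(\delta,n)$, (U3) gives $(\pi a)^\circ=\mathsf{gen}((\pi\delta)^\circ,n)$. Its image under $r$ is $\mathsf{gen}(r((\pi\delta)^\circ),n)$. This equals $a$ by induction on the stages of Lemma 2.

Now assume (U1)–(U4) for $X$, and consider an expression of $\Phi(X)$. Evaluating at $\hat x$ under a binder is evaluating at $\gamma_{\Gamma,x:A}$. So (U1) and (U2) recover all normal arguments, including those under binders and the lists $P$ and $M$. By (U4) we recover all arguments from $L_X$.

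Unfolding the clauses of Section 4.2 now proves (U1) and (U2). For $\mathsf{El}(n)$ and $\mathsf{ne}(n,m)$ we also use (U3), which says that $|n|^\circ$ is the structure ${\uparrow}n$ and that $|m|^\circ=m$.

For (U3), the variable case follows from the definition of $\gamma_\Gamma$. For application,

$$|\mathsf{app}(n,p)|^\circ=({\uparrow}n)(|p|^\circ)={\uparrow}\,\mathsf{app}(n,{\downarrow}|p|^\circ)={\uparrow}\,\mathsf{app}(n,p),$$

and the projections are handled in the same way. For $\mathsf{elim}$, the argument $|n|^\circ$ is the generator $\mathsf{gen}((\pi\delta)^\circ,n)$. The definition of $\mathsf{gen}_{\mathcal D}$ therefore gives

$$|\mathsf{elim}(P,M,S,\delta,n)|^\circ={\uparrow}\,\mathsf{elim}(\ulcorner|P|^\circ\urcorner,\ulcorner|M|^\circ\urcorner,S,r((\pi\delta)^\circ),n)={\uparrow}\,\mathsf{elim}(P,M,S,\delta,n).$$

For $\omega(\delta)$, (U4) gives $(\pi\delta)^\circ=\delta$. This tuple is not ground, so the model returns ${\uparrow}\,\omega(\delta)$.

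Passing to the union, (U1), (U2) and (U4) give the required injectivity. □

## 5 The Decidability Result

**Theorem 2.** *Every admissible theory has the following properties.*

1. *Conversion and type checking are decidable.*
2. *Every closed term of a type $Q^P_S(\delta)$ is convertible to one built from the operations of $T$ and closed terms of the parameter types. In particular, closed natural numbers are convertible to numerals.*
3. *If $T$ has no parameters, the homomorphism $F(\Xi)\to\mathcal B(\Xi)$ is injective for every finite $T$-context $\Xi$, and bijective for the empty one.*

*Proof.* (1) We represent normal forms by finite *trees* over the constructors of Section 4.1. In a tree, a tuple from $L_N$ is given by a finite $T$-context $\Xi$, a tuple of terms in $\Xi$, and a subtree $g_x$ for each variable $x$ of $\Xi$. The subtree is normal for a parameter variable and neutral otherwise.

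A tree is *valid* if its subtrees are valid, the $|g_x|$ form an instance of $\Xi$ in $\mathcal B^{|P|}(\Gamma)$, and the conditions of Section 4.1 hold. Write $L_N=F(Y)$ as in Lemma 2. The subtrees then determine a variable map $h:\Xi\to Y$. It sends $x:S(s)$ to the variable named by the triple $(S,h(s),g_x)$. In this way a valid tree represents an element of $N$. Every element of $N$ is represented, by compactness and induction on its stage.

We decide whether two valid trees in the same context represent the same element, by recursion on their maximum height. We compare the constructors, and then the arguments from left to right. This order ensures that later arguments lie in the same context and the same algebra.

To compare two tuples from $L_N$, concatenate their contexts to obtain a single variable map $h:\Xi\to Y$. We compute a factorisation

$$\Xi\xrightarrow{\ e\ }\Xi'\xrightarrow{\ h'\ }Y,\qquad h'\text{ injective},$$

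by processing the variables of $\Xi$ in order. Let $x:S(s)$ be the next one, and let $y:S(s')$ be a variable already in $\Xi'$. Then $h(x)=h'(y)$ holds exactly when $h'(e(s))=h'(s')$ and $g_x,g_y$ represent the same element. By Lemma 1, the first condition is equivalent to $e(s)=s'$ in $F(\Xi')$, which (D) decides componentwise. The second is decided by a recursive call. If such a $y$ exists, put $e(x)=y$. Otherwise append $x:S(e(s))$ to $\Xi'$. In both cases $e$ remains well-sorted and $h'$ remains injective.

By Lemma 1 again, the two tuples are equal in $L_N$ exactly when their images under $e$ are equal in $F(\Xi')$. This is decided by (D).

Validity is semi-decidable. All its conditions are derivable judgements, except for non-groundness in $\omega(\delta)$. For that condition, compute the factorisation above and apply (G) in $F(\Xi')$.

Given two terms or types, we now search for valid trees denoting them, together with derivations of this fact, and compare the trees. By Theorem 1, the search terminates and the answer is correct. Contexts and substitutions are compared entry by entry. Finally, we check a fully annotated expression by recursion: once its subexpressions are checked, the remaining premises are conversions between well-formed expressions.

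(2) We show by induction on $k$ that $\Phi^k(\emptyset)$ has no neutral forms in the empty context. There are no variables. Applications, projections and eliminations need an earlier neutral form in the same context. If there is none, then $L_X=F(\emptyset)$ for every signature without parameters, so no $\omega(\delta)$ can be formed either. Hence $L_N^P$ in the empty context has only parameter variables, and Theorem 1 applies.

(3) Sending each $x$ to the generator with neutral form $\mathsf{var}(x)$ defines an injective variable map $\Xi\to Y$. Apply Lemma 1 and Theorem 1. Surjectivity for the empty context follows from (2). □

Part (3) says that the host proves exactly the equations of $T$ between $T$-terms.

For the converse, write $T[\Xi]$ for the signature obtained by adding the variables of $\Xi$ to $T$ as constants. Its initial algebra is $F(\Xi)$. Tameness does not depend on which sorts are marked as parameters, so we assume that there are none.

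**Theorem 3.** *For a signature $T$, the following are equivalent.*

1. *$T$ is tame.*
2. *Conversion is decidable in $\mathsf{ML}$ extended with a new definitional $T$-algebra, without an eliminator.*
3. *Conversion is decidable in $\mathsf{ML}(\{T[\Xi]\mid\Xi\text{ a finite }T\text{-context}\})$.*

*Proof.* Suppose that $T$ is tame. The free algebra of $T[\Xi]$ on $\Delta$ is $F(\Xi,\Delta)$, and well-formedness of $\Xi$ is decidable by (D). So the signatures $T[\Xi]$ are uniformly tame. Theorem 2 gives (2) and (3).

Conversely, assume (2) or (3), and fix $\Xi$. In case (2), read terms over $\Xi$ in the new algebra, in the host context $\Gamma:=\Xi$. In case (3), read them in the inductive type of $T[\Xi]$, in the empty context $\Gamma$.

Consider the set model of the host, in which inductive types are initial algebras. In case (2), interpret the new algebra by $F(\Xi)$. In both cases there is an environment for $\Gamma$ in which each term over $\Xi$ evaluates to its own class in $F(\Xi)$. Hence two such terms are convertible exactly when they are equal in $T$. This proves (D).

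Suppose that (S) fails, so that $a\ne b$ in $F(\Xi)$ but $a=b$ in $F(\Xi,\Delta)$. For a Turing machine $m$, let

$$H_m:=\Sigma(n:\mathbb N).\ \mathsf{Id}_{\mathsf{Bool}}(\mathsf{halts}\,m\,n)\,\mathsf{true},$$

where $\mathsf{halts}$ is the primitive recursive test for halting within $n$ steps. Work in the context $\Gamma,\ f:H_m\to\Sigma\Delta$, where $\Sigma\Delta$ is the iterated $\Sigma$-type of $\Delta$.

If $m$ halts, then $H_m$ has a closed term $u$. The components of $f\,u$ form an instance of $\Delta$, so $a\equiv b$ by substitution. If $m$ does not halt, then $H_m$ is empty in the set model. The environment above then extends to $f$, and it distinguishes $a$ from $b$. So a decision procedure for conversion would solve the halting problem. □

## 6 Initiality for Weak Algebras

The eliminator of Section 2.2 needs a target whose equations are definitional. We now add initiality for targets whose equations are only propositional. Throughout, $T$ is tame, has no parameters and satisfies (G).

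To describe such targets without transports, we use the relational presentation $T^\flat$ of $T$. This first-order theory has one sort for the total set of each sort $S$. It has a relation $R_S(\vec x,y)$, saying that $y$ has indices $\vec x$, and a relation $R_f(\vec x,y)$ for the graph of each operation. Its axioms state that:

- each element has exactly one tuple of indices, and this tuple is well-sorted;
- each operation has exactly one value on each well-sorted tuple and none elsewhere, and this value has the declared indices;
- the equations of $T$ hold.

Expressing nested terms through the graphs, we can write these as finitely many axioms $\forall\vec x.\,\phi\to\exists\vec y.\,\psi$, with $\phi$ and $\psi$ conjunctions of atoms. The category of set models of $T^\flat$ is equivalent to the category of $T$-algebras.

A *weak algebra* is a model of $T^\flat$ in the host under propositions as types, with $\mathsf{Id}$ as equality. Let $\tilde Q_S:=\Sigma(\delta:\Delta_S).\,Q_S(\delta)$. A *weak homomorphism* from $Q$ to a weak algebra consists of functions $h$ from the types $\tilde Q_S$ to its carriers, with proofs of $R_S(h\,\delta,h\,x)$ and $R_f(h\,\delta,h\,(f\,\delta))$ for all well-sorted arguments.

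**Theorem 4.** *The theory $\mathsf{ML}(\{T\})$ has an admissible extension which proves the following, at every universe level.*

1. *Every weak algebra receives a weak homomorphism from $Q$.*
2. *Any two weak homomorphisms into the same weak algebra are pointwise equal.*
3. *Type families on the $\tilde Q_S$ which are closed under the operations have sections.*
4. *Each $\tilde Q_S$ has decidable equality.*

*In particular, the extension has decidable type checking and canonicity.*

*Proof.* By (D), we can compute the least representative of a ground tuple in a fixed enumeration. Suppose that every ground instance $C[g]$ of a type has a closed term in the theory built so far. Then we can add a term of $C$ by a ground rule, taking for $w(g)$ the first term found by a search from that representative. We call this *adding $C$ by search*.

Consider a host context containing a weak algebra $M$. Form an external structure $\overline M$ whose elements are the terms of the carriers in this context, identified when their identity type has a term. A relation holds in $\overline M$ when its type has a term; this is well defined by transport. Applying the proofs of the axioms and projecting shows that $\overline M$ is a set model of $T^\flat$. So there is a unique homomorphism $u:F(\emptyset)\to\overline M$.

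(1) Let the context consist of the variable $M$. We compute a representative of $u(g)$ by recursion on the least term representing $g$. At an operation $f$, having computed representatives $\vec x$ of the arguments, search for a term $y$ together with a term of $R_f(\vec x,y)$. The search succeeds, and $y$ represents the correct class, since $\overline M$ is a model. After abstracting over $M$, these terms define a ground rule for each sort, and so give the functions $h$.

At ground arguments, $h$ computes to representatives of $u$. Hence the ground instances of $R_S(h\,\delta,h\,x)$ and $R_f(h\,\delta,h\,(f\,\delta))$ have terms. We add these types, quantified over $M$, by search.

(2) Let the context consist of $M$ and two weak homomorphisms $h,h'$. Both induce homomorphisms $F(\emptyset)\to\overline M$, which must coincide. So $\mathsf{Id}\,(h\,g)\,(h'\,g)$ has a term for each ground $g$. We add the general statement by search.

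(3) Each ground instance is proved by recursion on a term representing it. We add the general statement by search.

(4) First add a ground rule $\tilde Q_S\to\mathbb N$ which sends a ground element to the numeral coding its least representative. Equal ground elements are convertible. Distinct ones are sent to distinct numerals, so their identity type is refutable. We add decidable equality by search.

There are finitely many rules for each level, and they form a computable sequence. Theorem 2 applies. □

## 7 Case Studies

### 7.1 The Syntax of Type Theory

Let $T_h$ be the signature in Figures 1a and 1b of [16], restricted to levels at most $h$. It describes a category with families with $\Pi$, $\Sigma$, $\top$, $\mathsf{Bool}$, $\mathsf{Id}$ and universes $\mathsf U_i$ for $i<h$, with the rules of Section 2.2, except that its $\mathsf J$ fixes one endpoint. It is a finite signature.

Tameness of $T_h$ asks for more than decidable conversion in the object theory. A $T_h$-context may contain variables standing for unknown contexts, types, substitutions and terms.

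**Theorem 5.** *The signature $T_h$ is tame and satisfies* (G).

*Proof.* Fix a $T_h$-context $\Xi$, and call its variables *postulates*. We normalise the model $F(\Xi)$.

Each context of $F(\Xi)$ is uniquely a list of types on top of a *root*, which is either the empty context or a postulate. Indeed, replacing contexts by such formal lists gives a model over $F(\Xi)$, and freeness gives a section of its projection.

By the η laws for substitutions, a postulated substitution can be replaced by its components. These are terms and, if the root of its target is a postulate $K$, a substitution into $K$. This replacement is computable and gives an isomorphic free algebra. So we assume that every postulated substitution has a postulated context as its target.

We repeat Section 4 for $F(\Xi)$, with levels at most $h$ and with $\mathsf{Bool}$ and $\mathsf{Id}$ as the only inductive types. The witnesses for $\mathsf{Id}$ are generators and reflexivity witnesses. On the latter, the based $\mathsf J$ returns the witness of its method. On a generator it returns $\uparrow$ of a fully annotated neutral $\mathsf J$. The postulates require four further changes.

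*Renamings.* A renaming into a context with postulated root $K$ must have a source with root $K$. Its root component is the projection.

*Normal forms.* We add a class of *neutral substitutions* into postulated contexts. A *normal substitution* $\rho$ into $\Theta$ consists of a neutral substitution into the root of $\Theta$, if that is a postulate, followed by one normal term for each type of $\Theta$. The new expressions are:

- the neutral substitution $\mathsf{root}$, denoting the projection to a postulated root;
- for postulates $\sigma$, $t$ and $A$ over $\Theta$, the neutral substitution $\sigma(\rho)$, the neutral term $t(\rho)$ and the normal type $A(\rho)$, denoting their instances at $|\rho|$;
- the normal term $\mathsf{ne}(A(\rho),m)$, for a neutral $m$ of that type.

*The model.* We interpret the postulates in order. The witnesses for a postulated context $K$ are the neutral substitutions into it, and $\gamma_K=\mathsf{root}$. A witness $\theta^\bullet$ for any context already interpreted then yields a normal substitution ${\downarrow}\theta^\bullet$, componentwise. At $\theta^\bullet$, we interpret $\sigma$ by $\sigma({\downarrow}\theta^\bullet)$ and $t$ by ${\uparrow}\,t({\downarrow}\theta^\bullet)$. We interpret $A$ by the structure of neutral witnesses with normal type $A({\downarrow}\theta^\bullet)$. Freeness of $F(\Xi)$ gives the section $[\![-]\!]$.

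*Uniqueness.* We add to (U1)–(U4) the claim that $|\nu|^\circ=\nu$ for neutral substitutions $\nu$. For $\mathsf{root}$, this is the definition of $\gamma_\Gamma$. The induction hypotheses give ${\downarrow}|\rho|^\circ=\rho$ for normal substitutions. Thus $|t(\rho)|^\circ={\uparrow}\,t({\downarrow}|\rho|^\circ)={\uparrow}\,t(\rho)$, and the cases of $\sigma(\rho)$ and $A(\rho)$ follow in the same way. The new $\mathsf{ne}$ case is the same as the old one.

So every type, term and substitution of $F(\Xi)$ has a unique normal form. As $\mathsf{Bool}$ and $\mathsf{Id}$ have no equations, these normal forms are simply finite trees. We represent a context by its root and the trees of its types.

For (D), search for the trees of the two elements and compare them.

For (S), a tree which is valid over $\Xi$ remains valid over $\Xi,\Delta$, and denotes the image of the original element. If two images coincide, then their trees coincide by uniqueness over $\Xi,\Delta$. So the elements were already equal.

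For (G), we claim that a tuple is ground exactly when its trees mention no postulate. A ground tuple has such trees over $\emptyset$, and these are its trees over $\Xi$ by uniqueness. Conversely, in a ground context, a valid tree without postulates is valid over $\emptyset$. This follows by induction on the tree, since (S) reflects the equations in its side conditions. Apply this to the entries of the tuple in order. □

**Corollary 1.** *For every $h$ there is an extension of MLTT, with decidable type checking and canonicity, which contains the syntax of $T_h$ in its lowest universe, such that:*

1. *all equations of $T_h$, including β and η, hold definitionally on open terms, and no others hold between $T_h$-terms;*
2. *its closed elements are exactly the object-theoretic contexts, types, substitutions and terms;*
3. *its eliminator computes on open terms, into every definitional displayed algebra;*
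4. *it has the initiality and induction principles of Theorem 4.*

*Proof.* Combine Theorems 2, 4 and 5. □

For example, the standard model of [16] is a definitional algebra in the host, where the based $\mathsf J$ is definable with its computation rule. The standard interpretation of the deep syntax is therefore an instance of the eliminator. Equations such as $[\![\Gamma\triangleright A]\!]\equiv\Sigma\,[\![\Gamma]\!]\,[\![A]\!]$ hold by conversion, for variables $\Gamma$ and $A$.

### 7.2 Algebraic Theories and Monoidal Categories

Every single-sorted theory satisfies (S): given $a$ and $b$ over $\Xi$, substitute $a$ for all the new variables. So such a theory is tame whenever its equational theory is decidable. Examples are groups, commutative monoids, commutative rings and distributive lattices. If the theory has a constant, then (G) holds too: substitute the constant for all variables and test whether the element has changed.

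Adding a parameter sort and an operation from it into the carrier preserves tameness. This gives the definitional free algebra on an arbitrary host type. The theory with the single equation $x=y$ gives a definitionally proof-irrelevant squash type.

The theory of strict monoidal categories is also tame. Property (D) is the word problem for free monoidal categories, which Delpeuch and Vicary [13] decide. For (S), consider one new variable at a time. A new object variable can be sent back to the unit. For a new morphism variable, adjoin to each hom-set of $F(\Xi)$ a zero which is absorbing for composition and tensor. The result is a strict monoidal category containing $F(\Xi)$, and the variable can be sent to zero.

For these examples an extension of the host is really needed. The following observation may be folklore, and is immediate from Theorem 1.

**Proposition 1.** *In $\mathsf{ML}$, let $A$ and $B$ be types in $\Gamma$, and let $m(x,y):B$ be a term in $\Gamma,x:A,y:A$. If $m(x,y)\equiv m(y,x)$, then $m(x,y)\equiv m(x',y')$ for fresh $x',y':A$.*

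*Proof.* The signatures of $\mathsf{ML}$ have no equations. Its normal forms are therefore finite ordered trees, on which renamings act by relabelling variables. By uniqueness, the normal form of $m$ is fixed by the renaming which swaps $x$ and $y$. So it contains neither variable. Hence $m(x,y)$ and $m(x',y')$ have the same normal form. □

If such an operation has a definitional unit $e$, then $x\equiv m(x,e)\equiv m(e,e)\equiv e$. In a monoidal category, the Eckmann–Hilton argument derives commutativity of composition on $\mathsf{Hom}(I,I)$ from the equations. So in any monoidal category defined in $\mathsf{ML}$ with definitional equations, every endomorphism of the unit is convertible to the identity.

In particular, the free monoidal category on one such endomorphism has no injective shallow embedding. This gives a negative answer, for this host, to the question about monoidal categories at the end of [16].

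## 8 Discussion

### 8.1 Why There Are Two Eliminators

The eliminator of Section 2.2 computes on open terms but needs a definitional target. The recursor of Section 6 accepts weak targets but computes only on ground arguments. In general these cannot be merged.

Take the tame signature with two constants $l,r$ and the equation $l=r$. Suppose that its eliminator accepted a proof of $\mathsf{Id}\,a\,b$ as the equation premise, and kept its computation rules. Then $a\equiv\mathsf{elim}\,l\equiv\mathsf{elim}\,r\equiv b$. This is equality reflection, which makes conversion undecidable [9].

### 8.2 Scope

Our signatures are finite and finitary, and have no equations between sorts. This is why $T_h$ has a fixed number of universes. Theorem 4 does not cover signatures with parameters.

The decision procedures search for normal forms, and we make no claim about their efficiency. The model of Section 4 suggests an implementation by evaluation, which calls a solver for $T$ when comparing values. We have not implemented it, and the proofs in this paper have not been machine-checked.

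## 9 Conclusions

We have shown that the free algebras of a finite generalised algebraic theory can be added to MLTT, with definitional equations and decidable conversion, exactly when the theory satisfies (D) and (S). These conditions concern the object theory alone, so they can be checked without any further normalisation proof for the host.

The syntax of type theory satisfies them. A type theory with canonicity and decidable type checking can therefore contain a deep embedding of MLTT which has the definitional equations of a shallow one, together with an eliminator that computes.
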